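\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
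\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Bounded representations of Hilbert--Lie groups\\
via weights of almost maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neeb and Russo have shown that the size of the coroots governs the
norm-continuous unitary representations of a Hilbert--Lie group. We give a
short proof of their result which uses neither the classification of the
simple Hilbert--Lie algebras nor the representation theory of the
infinite-dimensional classical groups.

First, for bounded coroots, we observe that a point of almost maximal length in
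the joint spectrum of a maximal abelian subalgebra is isolated, once the center
acts by scalars. Any corresponding weight vector generates an irreducible
subrepresentation. This treats all simple ideals at once.

Second, for unbounded coroots, we write down factor representations of type II
and III as infinite tensor products. Here the separability assumption
previously made for type II is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A {\it Hilbert--Lie algebra} is a real Hilbert space $\g$ with a continuous Lie
bracket satisfying $\la [x,y],z\ra=\la x,[y,z]\ra$, and a {\it Hilbert--Lie
group} is a Lie group $G$ with such a Lie algebra. A unitary representation of
$G$ is called {\it bounded} if it is continuous in the operator norm. Compact
groups suggest that bounded representations should split into irreducible
ones, labelled by weights. Neeb and Russo \cite[\S\S 3.2, 3.3]{NR24} found out
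when this is true. Suppose that $G$ is connected and that the identity
component of its center has only countably many characters. If the set
$\Delta^\vee$ of coroots is bounded, then the expected decomposition holds
(Theorem~\ref{thm:A} below). If $\Delta^\vee$ is unbounded, then $\g$ has
bounded factor representations which are not of type~I (Theorem~\ref{thm:B}).
The purpose of this note is to prove both theorems directly from the root
decomposition.

The proof of the first theorem in \cite{NR24} is a reduction to simple Lie
algebras. By Schue's classification \cite{Sch60}, the infinite-dimensional
ones consist of the skew-adjoint Hilbert--Schmidt operators on a real, complex
or quaternionic Hilbert space, and for these the theorem is taken from
\cite{Ne98} and \cite[App.~D]{Ne12}. One then passes to finite sums of ideals
with the structure theory of type~I factors, and to infinite sums by exhausting
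isotypic components. The proof of the second theorem relies on tensor products
of non-unital $C^*$-algebras, Stinespring dilations, and the general existence
theorems for factor representations of $C^*$-algebras not of type~I
\cite[\S 4.6]{Sa71}.

In Section~\ref{sec:2} we fix the notation and list the structural facts that
we use. The proofs are in Section~\ref{sec:3}. Their core is
Proposition~\ref{prop:key}, whose idea is the following. Let the center act by
scalars. The joint spectrum $X$ of a maximal abelian subalgebra is a bounded
subset of a Hilbert space. It consists of integral weights, so a bound on the
coroots forces its points to have mutual distance at least some $\delta>0$. If
$\lambda\in X$ has almost maximal length, then
\[ 2\la\lambda-\mu,\lambda\ra
   =\|\lambda-\mu\|^2+\|\lambda\|^2-\|\mu\|^2\geq \delta^2/2
   \quad\mbox{ for }\quad \mu\in X\setminus\{\lambda\}. \]
This one inequality shows both that $\lambda$ is an eigenvalue and that its
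eigenvectors are highest weight vectors. Discrete decomposability then follows
from the Poincar\'e--Birkhoff--Witt Theorem and Zorn's Lemma. In particular,
the case of simple Lie algebras is proved along with all others. For the
converse, we use that each root $\alpha$ is the extremal weight of a
representation of norm at most $2/\|\alpha^\vee\|$. Long coroots thus give
representations of small norm, and infinitely many of these can be tensored.

Several ingredients are not new. Selecting a weight of maximal length is a
classical device in finite dimensions, and the link between farthest points and
strongly exposed points is familiar in Banach space geometry
(\cite{Ed66,La76}). Subsection~\ref{subsec:3.1} is standard highest weight
theory; its infinite rank version, including direct limits and the description
of weight sets, was developed by Neeb \cite{Ne98,Ne04}. We include the
arguments so as not to depend on these papers. The plan of tensoring a norm
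summable sequence of representations and cutting down to $2\times2$-matrices
comes from \cite{NR24}; see \cite{JN15} for related constructions. Our
contribution is the spectral argument above, and a form of the tensor product
construction in which the factor can be read off directly.

\section{Hilbert--Lie algebras and their roots}\label{sec:2}

This section collects the background material. Besides Schue's root and ideal
decompositions, we only need a consequence of the simple connectedness of
${\rm SU}_2(\C)$ and the finite-dimensional Cartan--Weyl Theorem.

\subsection{Root decomposition}

Let $\g$ be a Hilbert--Lie algebra with center $\fz$, and let
$\ft\subseteq\g$ be maximal abelian. We extend the scalar product to a
hermitian form on $\g_\C$, linear in the second argument, and put
$(x+iy)^*:=-x+iy$ for $x,y\in\g$. The real Hilbert space $\fh:=i\ft$ will be
identified with its dual, so that roots and weights are elements of $\fh$. For
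$\alpha\in\fh$, let
\[ \g_\C^\alpha:=\{x\in\g_\C : (\forall h\in\fh)\ [h,x]=\la\alpha,h\ra x\},
\qquad \Delta:=\{\alpha\neq0 : \g_\C^\alpha\neq\{0\}\}. \]
Then $\g_\C^0=\ft_\C$, $(\g_\C^\alpha)^*=\g_\C^{-\alpha}$ and
$[\g_\C^\alpha,\g_\C^\beta]\subseteq\g_\C^{\alpha+\beta}$.

\begin{thm}[Schue; \cite{Sch60,Sch61}]
The Lie algebra $\g$ is the Hilbert direct sum of $\fz$ and of its simple
closed ideals $(\g_j)_{j\in J}$. The subalgebra
\[ \g_\C^{\rm fin}:=\ft_\C+\sum_{\alpha\in\Delta}\g_\C^\alpha \]
is dense in $\g_\C$. For $\alpha\in\Delta$, the space $\g_\C^\alpha$ is
one-dimensional, and $[x,x^*]=\|x\|^2\alpha$ for $x\in\g_\C^\alpha$.
\end{thm}

The {\it coroot} of $\alpha\in\Delta$ is $\alpha^\vee:=2\alpha/\|\alpha\|^2$,
and $\Delta^\vee$ is the set of all coroots. The {\it Weyl group} $\cW$ is
generated by the orthogonal reflections
$\mu\mapsto\mu-\la\mu,\alpha^\vee\ra\alpha$ of $\fh$, and
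\[ \cP:=\{\mu\in\fh : \la\mu,\Delta^\vee\ra\subseteq\Z\} \]
is the group of (continuous) {\it integral weights}. An element of $\fh$
orthogonal to all roots is central. So, if $C>0$ satisfies
$\|\alpha^\vee\|\leq C$ for all $\alpha\in\Delta$, then
\begin{equation}\label{eq:sep}
 \|\mu\|\geq 1/C \quad\mbox{ for all non-zero }\mu\in\cP
 \mbox{ with }\mu\perp i\fz,
\end{equation}
because $1\leq|\la\mu,\alpha^\vee\ra|\leq C\|\mu\|$ for some root $\alpha$.

The projection of $\ft$ to $\g_j$ commutes with $\ft$, hence lies in $\ft$.
Therefore $\fh$ is the Hilbert direct sum of $i\fz$ and the spaces
$\fh_j:=\fh\cap i\g_j$. We write $\lambda_0$ and $\lambda_j$ for the
corresponding components of $\lambda\in\fh$. Being one-dimensional, each root
space lies in some $(\g_j)_\C$. So $\Delta$ is the union of the root systems
$\Delta_j=\Delta\cap\fh_j$ of the ideals $\g_j$, and $\lambda\in\cP$ implies
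$\lambda_j\in\cP$.

\subsection{Representations and weights}

A {\it bounded representation} of $\g$ is a continuous Lie algebra homomorphism
$\rho\colon\g\to\fu(\cH)$ into the bounded skew-adjoint operators on a complex
Hilbert space. We extend it to $\g_\C$, so that $\rho(x^*)=\rho(x)^*$, and to
the enveloping algebra. Its norm $\|\rho\|$ is taken on the real space $\g$.
By Banach--Lie theory, a bounded representation $\pi$ of a connected
Hilbert--Lie group has a bounded derived representation $\rho$ with
$\pi(\exp x)=e^{\rho(x)}$. Both have the same closed invariant subspaces and
the same intertwiners.

We call $\mu\in\fh$ a {\it weight of $\rho$} if
\[ \cH^\mu:=\{v\in\cH : (\forall h\in\fh)\ \rho(h)v=\la\mu,h\ra v\} \]
is non-zero. These spaces are mutually orthogonal, and
$\rho(\g_\C^\alpha)\cH^\mu\subseteq\cH^{\mu+\alpha}$.

For $\alpha\in\Delta$, the intersection of $\g$ with
$\g_\C^\alpha+\C\alpha^\vee+\g_\C^{-\alpha}$ is a copy of
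$\mathfrak{su}_2(\C)$, in whose complexification $\alpha^\vee$ corresponds to
${\rm diag}(1,-1)$. On this subalgebra $\rho$ integrates to ${\rm SU}_2(\C)$.
Hence $e^{2\pi i\rho(\alpha^\vee)}=\one$, that is,
\begin{equation}\label{eq:int}
 \Spec\rho(\alpha^\vee)\subseteq\Z\quad\mbox{ for }\quad\alpha\in\Delta.
\end{equation}
For the adjoint representation on $\g_\C$, whose weights include the roots and
have length at most its norm, we see that $\Delta$ is a bounded subset
of~$\cP$.

\begin{thm}[Cartan--Weyl; see {\cite[Chs.~9, 10]{Ha15}}]\label{thm:CW}
If $\dim\g<\infty$ and $\lambda\in\cP$, then $\g$ has a finite-dimensional
irreducible unitary representation with weight set
\[ \cP_\lambda:=\conv(\cW\lambda)\cap(\lambda+\Z[\Delta]). \]
\end{thm}

Here $\Z[\Delta]$ is the group generated by $\Delta$. We use the notation
$\cP_\lambda$ for infinite-dimensional $\g$ as well. All elements of
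$\cP_\lambda$ have length at most $\|\lambda\|$.

\section{Bounded representations of Hilbert--Lie groups}\label{sec:3}

We first recall why an extremal vector generates an irreducible
representation, and describe the representations so obtained. Then we find
extremal vectors when $\Delta^\vee$ is bounded, which yields
Theorem~\ref{thm:A}. The last subsection deals with unbounded coroots.

\subsection{Extremal weight representations}\label{subsec:3.1}

\begin{defn}
Let $(\rho,\cH)$ be a bounded representation of $\g$. A unit vector
$v\in\cH^\lambda$ is called {\it $\lambda$-extremal} if
\[ \rho(\g_\C^\alpha)v=\{0\}\quad\mbox{ for all }\alpha\in\Delta
   \mbox{ with }\la\alpha,\lambda\ra\geq0. \]
\end{defn}

\begin{lem}\label{lem:ext}
The closed subrepresentation $\cK$ generated by a $\lambda$-extremal vector $v$
is irreducible, and $\cK^\lambda=\C v$. If $\cK'$ is generated by a
$\lambda$-extremal vector $v'$ of another bounded representation, then there is
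a unique unitary intertwiner $\cK\to\cK'$ mapping $v$ to $v'$.
\end{lem}

\begin{proof}
The Lie algebra $\g_\C^{\rm fin}$ is the vector space direct sum of the
subalgebras
\[ \fn:=\sum_{\la\alpha,\lambda\ra<0}\g_\C^\alpha\quad\mbox{ and }\quad
   \fp:=\ft_\C+\sum_{\la\alpha,\lambda\ra\geq0}\g_\C^\alpha. \]
By the Poincar\'e--Birkhoff--Witt Theorem, its enveloping algebra is
$\cU=\cU(\fp)+\fn\,\cU(\fn)\cU(\fp)$. The algebra $\cU(\fp)$ acts on $\C v$ by
a character depending only on $\lambda$. So the dense subspace $\rho(\cU)v$ of
$\cK$ is spanned by $v$ and by vectors of weights $\mu$ with
$\la\mu,\lambda\ra<\|\lambda\|^2$. It follows that $\cK^\lambda=\C v$. An
operator on $\cK$ commuting with $\rho(\g)$ preserves this line, hence is
scalar because $v$ is cyclic. Thus $\cK$ is irreducible.

The same decomposition of $\cU$ shows that $\la v,\rho(D)v\ra$ depends only on
$\lambda$ and $D\in\cU$. Since $\|\rho(D)v\|^2=\la v,\rho(D^*D)v\ra$, the map
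$\rho(D)v\mapsto\rho'(D)v'$ is well defined and extends to the required
unitary.
\end{proof}

Part (i) of Theorem~\ref{thm:A} needs nothing more from this subsection. The
next two statements identify the irreducible summands.

\begin{prop}[The representations $\rho_\lambda$]\label{prop:exist}
For each $\lambda\in\cP$, there is a bounded representation
$(\rho_\lambda,\cH_\lambda)$ generated by a $\lambda$-extremal vector. It is
irreducible and unique up to equivalence. Moreover:
\begin{itemize}
\item[\rm(a)] $\|\rho_\lambda\|\leq\|\lambda\|$.
\item[\rm(b)] $\cH_\lambda$ is the Hilbert direct sum of its weight spaces, its
weight set is $\cP_\lambda$, and $\Ext(\conv\cP_\lambda)=\cW\lambda$.
\item[\rm(c)] $\rho_\lambda\cong\rho_\mu$ if and only if $\mu\in\cW\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Irreducibility and uniqueness follow from Lemma~\ref{lem:ext}. We shall use
that a unit vector whose weight $\mu$ has maximal length among all weights is
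$\mu$-extremal, since $\la\alpha,\mu\ra\geq0$ implies
$\|\mu+\alpha\|>\|\mu\|$.

Let $V\subseteq\fh$ be a finite-dimensional subspace containing $\lambda$. The
set $\Delta\cap V$ is finite: if $\beta_1,\ldots,\beta_m\in\Delta\cap V$ form a
basis of its span, then $\alpha\in\Delta\cap V$ is determined by the bounded
integers $\la\alpha,\beta_k^\vee\ra$. Therefore
\[ \fk_V:=\g\cap\Big(V_\C+\sum_{\alpha\in\Delta\cap V}\g_\C^\alpha\Big) \]
is a finite-dimensional Hilbert--Lie algebra with maximal abelian subalgebra
$iV$ and root system $\Delta\cap V$. These algebras form a directed family with
dense union in $\g$. Let $L_V$ be the $\fk_V$-module from
Theorem~\ref{thm:CW}, and let $v_V\in L_V$ be a unit vector of weight
$\lambda$. It is $\lambda$-extremal. For $V\subseteq V'$, Lemma~\ref{lem:ext}
provides a unique $\fk_V$-equivariant isometry $L_V\to L_{V'}$ with
$v_V\mapsto v_{V'}$. By uniqueness these maps form a direct system. Its limit
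$L$ is a pre-Hilbert space on which $\bigcup_V\fk_V$ acts by skew-symmetric
operators, with a cyclic $\lambda$-extremal vector $v$.

Every element $x$ of the compact Lie algebra $\fk_V$ is conjugate under an inner
automorphism to an element of $iV$ of the same length. As the weights of $L_V$
have length at most $\|\lambda\|$, the norm of $x$ on $L_V$ is at most
$\|\lambda\|\,\|x\|$. This bound is independent of $V$, so the action extends
to a representation $\rho_\lambda$ of $\g$ on the completion $\cH_\lambda$ of
$L$, and (a) holds.

The space $L_V$ is spanned by the vectors obtained from $v$ by repeatedly
applying root vectors for $\Delta\cap V$. These are $\fh$-weight vectors with
weights in $V$. So the weight set of $\rho_\lambda$ is the directed union of
those of the $L_V$, which is $\cP_\lambda$. We have
$\conv\cP_\lambda=\conv(\cW\lambda)$ and $\cW\lambda$ lies on a sphere, which
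completes (b). Now (b) gives the ``only if'' part of (c). Conversely, any
$\mu\in\cW\lambda$ is a weight of $\rho_\lambda$ of maximal length, so that
$\rho_\lambda\cong\rho_\mu$ by Lemma~\ref{lem:ext}.
\end{proof}

We call $\rho_\lambda$ the {\it representation with extremal weight $\lambda$}.
It is a highest weight representation for every positive system on which
$\la\cdot,\lambda\ra$ is non-negative.

\begin{lem}\label{lem:tensor}
Let $\lambda\in\cP$ and suppose that $F:=\{j\in J:\lambda_j\neq0\}$ is finite.
Then $\rho_\lambda$ vanishes on $\g_j$ for $j\notin F$. It is the tensor product
of the one-dimensional representation $\la\lambda_0,\cdot\ra$ of $\fz$ and the
representations of the $\g_j$, $j\in F$, with extremal weights $\lambda_j$.
\end{lem}

\begin{proof}
Form this tensor product, with the remaining ideals acting by zero. The tensor
product of the extremal vectors is cyclic. It is $\lambda$-extremal because
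$\la\alpha,\lambda\ra=\la\alpha,\lambda_j\ra$ for $\alpha\in\Delta_j$. Now apply
Lemma~\ref{lem:ext}.
\end{proof}

\subsection{Discrete decomposition for bounded coroots}

\begin{prop}[Existence of extremal vectors]\label{prop:key}
Suppose that $\Delta^\vee$ is bounded, and let $(\rho,\cH)$ be a bounded
representation of $\g$ with $\cH\neq\{0\}$ and $\rho(\fz)\subseteq\C\one$. Then
$\cH$ contains a $\lambda$-extremal vector for some $\lambda\in\cP$.
\end{prop}

\begin{proof}
Let $\cA$ be the commutative unital $C^*$-algebra generated by $\rho(\fh)$. For
each character $\chi$ of $\cA$, there is a unique $\mu\in\fh$ with
$\chi(\rho(h))=\la\mu,h\ra$ for $h\in\fh$. This $\mu$ determines $\chi$ and
satisfies $\|\mu\|\leq\|\rho\|$. We may thus view the Gelfand spectrum of $\cA$
as a non-empty bounded subset $X\subseteq\fh$. Under $\cA\cong C(X)$, the
operator $\rho(h)$ becomes the function $\la\cdot,h\ra$. Every weight of $\rho$
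defines a character of $\cA$, hence lies in $X$.

By \eqref{eq:int} we have $X\subseteq\cP$. As $\fz$ acts by scalars, differences
of elements of $X$ are orthogonal to $i\fz$. So, by \eqref{eq:sep}, there is a
$\delta>0$ such that distinct points of $X$ have distance at least $\delta$.
Pick $\lambda\in X$ with
\[ \|\lambda\|^2\geq\sup_{\mu\in X}\|\mu\|^2-\delta^2/2. \]
Then
\begin{equation}\label{eq:gap}
 2\la\lambda-\mu,\lambda\ra=\|\lambda-\mu\|^2+\|\lambda\|^2-\|\mu\|^2
 \geq\delta^2/2\quad\mbox{ for }\quad\mu\in X\setminus\{\lambda\}.
\end{equation}
Since $\la\cdot,\lambda\ra$ is continuous on $X$, the point $\lambda$ is
isolated. Its indicator function is a non-zero projection $P\in\cA$ with
$\rho(h)P=\la\lambda,h\ra P$ for $h\in\fh$. Let
$v\in P\cH\subseteq\cH^\lambda$ be a unit vector. If $\alpha\in\Delta$ and
$\rho(\g_\C^\alpha)v\neq\{0\}$, then $\lambda+\alpha\in X\setminus\{\lambda\}$,
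and \eqref{eq:gap} gives $\la\alpha,\lambda\ra<0$. So $v$ is
$\lambda$-extremal.
\end{proof}

\begin{thm}[Discrete decomposition; {\cite[\S 3.2]{NR24}}]\label{thm:A}
Let $G$ be a connected Hilbert--Lie group with Lie algebra $\g$, and let $Z$ be
the identity component of its center. Assume that $\Delta^\vee$ is bounded and
that the group $\widehat Z=\Hom(Z,\T)$ of continuous characters is countable.
Then:
\begin{itemize}
\item[\rm(i)] All bounded unitary representations of $G$ decompose as direct
sums of irreducible representations.
\item[\rm(ii)] An irreducible bounded unitary representation of $G$ is, on the
Lie algebra level, a tensor product of irreducible bounded representations of
$\fz$ and of finitely many of the simple ideals $\g_j$.
\item[\rm(iii)] An irreducible bounded unitary representation of $G$ is an
extremal weight representation: its derived representation is equivalent to
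$\rho_\lambda$ for some $\lambda\in\cP$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Zorn's Lemma, it is enough to find an irreducible subrepresentation in
any bounded representation $(\pi,\cH)$ with $\cH\neq\{0\}$. A character of the
commutative $C^*$-algebra generated by $\pi(Z)$ is determined by its
composition with $\pi|_Z$, which lies in $\widehat Z$ by norm continuity. The
spectrum of this algebra is therefore countable and compact, so it has an
isolated point by Baire's Theorem. The range of the corresponding projection is
a non-zero $G$-invariant subspace on which $Z$, and hence $\fz$, acts by
scalars. It contains an extremal vector by Proposition~\ref{prop:key}, and this
vector generates an irreducible subrepresentation by Lemma~\ref{lem:ext}.

(iii) In an irreducible representation, $\fz$ acts by scalars by Schur's Lemma.
Proposition~\ref{prop:key} provides a $\lambda$-extremal vector, which is
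necessarily cyclic. So the derived representation is equivalent to
$\rho_\lambda$.

(ii) By \eqref{eq:sep}, each non-zero component $\lambda_j$, $j\in J$, has
length at least $1/C$. As $\sum_j\|\lambda_j\|^2<\infty$, there are only
finitely many of them, and Lemma~\ref{lem:tensor} applies.
\end{proof}

\begin{rem}
The countability of $\widehat Z$ was used only for (i). Together with
Proposition~\ref{prop:exist}, the proof of (iii) also recovers the
classification in \cite{NR24}: if $\Delta^\vee$ is bounded, then
$\lambda\mapsto\rho_\lambda$ induces a bijection from $\cP/\cW$ onto the set of
equivalence classes of irreducible bounded representations of~$\g$.
\end{rem}

\subsection{Factor representations for unbounded coroots}

We use two classical facts on factors. First, if $Q\neq0$ is a projection in a
factor $\cM$, then $Q\cM Q$ is a factor of the same type I, II or III as $\cM$
(see \cite[Ch.~2]{Sa71}). Second, let $e_1,e_2$ be the standard basis of $\C^2$
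and
\[ \omega_p:=\sqrt p\;e_1\otimes e_1+\sqrt{1-p}\;e_2\otimes e_2
   \quad\mbox{ for }\quad 0<p\leq\tfrac12. \]
On the infinite tensor product $\bigotimes_{n\in\N}(\C^2\otimes\C^2,\omega_p)$,
the copies of $M_2(\C)\otimes\one$ generate a factor $\cR_p$. It is of type
II$_1$ for $p=\frac12$ and of type III for $p<\frac12$ (\cite{Po67,AW68}).

\begin{thm}[Types II and III; cf.\ {\cite[\S 3.3]{NR24}}]\label{thm:B}
Any Hilbert--Lie algebra $\g$, separable or not, with unbounded $\Delta^\vee$
has bounded factor representations of type II and of type III.
\end{thm}

\begin{proof}
{\bf Step 1: Small representations.} Let $\alpha,\beta\in\Delta_j$. Since
$\rho_\alpha(\alpha)\neq0$ and $\g_j$ is simple, $\rho_\alpha$ is injective on
$\g_j$. So the selfadjoint operator $\rho_\alpha(\beta^\vee)$ is non-zero, and
\eqref{eq:int} and Proposition~\ref{prop:exist}(a) give
\[ 1\leq\|\rho_\alpha(\beta^\vee)\|\leq\|\alpha\|\,\|\beta^\vee\|. \]
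Fixing $\beta$, we see that the root lengths in each $\Delta_j$ have a positive
lower bound. On the other hand $\|\alpha\|=2/\|\alpha^\vee\|$ has infimum $0$
on $\Delta$. Hence there are pairwise distinct $j_n\in J$ and roots
$\alpha_n\in\Delta_{j_n}$ with $\|\alpha_n\|\leq2^{-n}$ for $n\in\N$.

Let $(\sigma_n,\cH_n)$ be the representation with extremal weight $\alpha_n$.
It is irreducible with $\|\sigma_n\|\leq2^{-n}$, and it vanishes on
$\g_{j_n}^\perp$ by Lemma~\ref{lem:tensor}. As $\pm\alpha_n$ are weights,
$\cH_n$ contains a two-dimensional subspace $E_n$, which we identify with
$\C^2$.

\smallskip\noindent
{\bf Step 2: The tensor product.} Fix $0<p\leq\frac12$, regard $\omega_p$ as an
element of $E_n\otimes\C^2\subseteq\cH_n\otimes\C^2$, and put
\[ \cK:=\bigotimes_{n\in\N}(\cH_n\otimes\C^2,\omega_p),\qquad
   \Omega:=\omega_p\otimes\omega_p\otimes\cdots. \]
For $A\in B(\cH_n)$, let $A^{(n)}\in B(\cK)$ act by $A\otimes\one$ in the $n$th
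place and by the identity in all other places. The series
\[ \rho(x):=\sum_{n=1}^\infty\sigma_n(x)^{(n)},\qquad x\in\g, \]
converges in norm, and terms with different $n$ commute. So $\rho$ is a bounded
representation of $\g$. For $x\in\g_{j_n}$ only the $n$th term survives, and
$\sigma_n(\g_{j_n})''=B(\cH_n)$. Therefore $\cM:=\rho(\g)''$ is the von Neumann
algebra generated by all $B(\cH_n)^{(n)}$.

\smallskip\noindent
{\bf Step 3: The type.} A central element of $\cM$ commutes with $B(\cH_n)$ and
with $B(\C^2)$ in each place, hence with all copies of $B(\cH_n\otimes\C^2)$.
These generate an algebra which contains the projection onto $\C\Omega$ in its
strong closure, and for which $\Omega$ is cyclic. So the central element is
scalar, and $\cM$ is a factor.

Let $Q_n$ be the projection of $\cH_n$ onto $E_n$. The projections
$Q_1^{(1)}\cdots Q_n^{(n)}\in\cM$ decrease to the projection $Q\in\cM$ onto
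$\bigotimes_n(E_n\otimes\C^2,\omega_p)\neq\{0\}$. The products
$A_1^{(1)}\cdots A_n^{(n)}$ span a weakly dense subalgebra of $\cM$, and on
$Q\cK$ we have
\[ QA_1^{(1)}\cdots A_n^{(n)}Q
   =(Q_1A_1Q_1)^{(1)}\cdots(Q_nA_nQ_n)^{(n)}. \]
Thus $Q\cM Q\cong\cR_p$. Consequently $\cM$ is of type II for $p=\frac12$ and
of type III for $p<\frac12$.
\end{proof}

\begin{cor}
For a Hilbert--Lie algebra $\g$ with trivial center, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] $\Delta^\vee$ is bounded.
\item[\rm(b)] Each bounded representation of $\g$ is a direct sum of
irreducible ones.
\item[\rm(c)] Each bounded representation of $\g$ is of type I.
\end{itemize}
\end{cor}

\begin{proof}
(a) $\Rightarrow$ (b) follows from Proposition~\ref{prop:key},
Lemma~\ref{lem:ext} and Zorn's Lemma. The implication (b) $\Rightarrow$ (c) is
clear, and (c) $\Rightarrow$ (a) follows from Theorem~\ref{thm:B}.
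\end{proof}

\section{Perspectives}

Inequality \eqref{eq:gap} uses the geometry of Hilbert space, and some condition
on the norm is unavoidable. The group of unitary operators of the form
$\one+{}$trace class on an infinite-dimensional complex Hilbert space has
bounded coroots, and yet it has bounded factor representations of type II and
III \cite{Ne98}.

\begin{prob}
For Banach--Lie algebras with a root decomposition and bounded coroots, find
geometric conditions on the dual of the Cartan subalgebra which characterize
the discrete decomposability of all bounded representations.
\end{prob}

\end{document}
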